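\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\normm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\comi}[1]{\langle#1\rangle}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\CT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Optimal Gevrey regularity for the Boltzmann equation]{The optimal Gevrey index and radius for mild solutions to the non-cutoff Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

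\begin{abstract}
Consider the non-cutoff Boltzmann equation on the torus near a Maxwellian, with $0\le\gamma\le1$ and $0<s<1$. Its low-regularity mild solutions are known to become Gevrey regular of index $\max\{1,1/(2s)\}$. We prove that this index is optimal for the nonlinear equation itself, in the whole range of parameters. In particular, the conjectured ultra-analytic smoothing for $s>1/2$ fails, even for Maxwellian molecules. We also prove a smoothing estimate for all times. Its spatial radius has the optimal order for all $t>0$ if $s<1/2$, and for $t\ge1$ if $s\ge1/2$ and $\gamma>0$. The obstruction to ultra-analyticity is a family of eigenvalues of the linearized operator, which we detect by a trace argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Without angular cutoff, the Boltzmann collision operator is a fractional diffusion in velocity \cite{ADVW}, and transport carries this diffusion over to the space variable. Near a global Maxwellian, classical solutions were constructed in \cite{AMUXY,GS}. Duan, Liu, Sakamoto and Strain \cite{DLSS} lowered the regularity of the data to the Wiener algebra, and Duan, Li and Liu \cite{DLL} showed that the resulting mild solutions enter a Gevrey class at once. The index and the radius were later improved in \cite{CLX,LLW}.

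In those works, sharpness is judged by comparison with the fractional Kolmogorov equation. Here we prove lower bounds for the Boltzmann equation itself, together with an upper bound valid for all times. They show that the model predicts the correct index only for $s\le1/2$, and that it does not predict the correct behaviour for large times.

\subsection{Boltzmann equation}
For $x\in\mathbb T^3=(\R/2\pi\Z)^3$ and $v\in\R^3$ we consider
\[
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)(G'_*F'-G_*F)\,d\sigma\,dv_*,
\]
where $v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$. Let $\vartheta$ be the angle between $v-v_*$ and $\sigma$. We always assume that $B$ is supported in $\vartheta\le\pi/2$ and that
\begin{equation}\label{kern}
B=|v-v_*|^\gamma b(\cos\vartheta),\qquad \sin\vartheta\,b(\cos\vartheta)\sim\vartheta^{-1-2s},\qquad 0\le\gamma\le1,\quad 0<s<1.
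\end{equation}
Here $\sim$ denotes two-sided bounds. With $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\sqrt\mu f$, the equation becomes
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf-\CL f=\Gamma(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where $\Gamma(g,h)=\mu^{-1/2}Q(\sqrt\mu g,\sqrt\mu h)$ and $\CL h=\Gamma(\sqrt\mu,h)+\Gamma(h,\sqrt\mu)$.

\subsection{Norms, spaces and results}
We write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and scalar product of the complex space $L^2_v$, and $P$ for the orthogonal projection onto $\ker\CL=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt\mu$. Let
\[
\hat f(k)=(2\pi)^{-3}\int_{\mathbb T^3}e^{-ik\cdot x}f\,dx,\qquad \norm f_{L^1_kL^2_v}=\sum_{k\in\Z^3}\norm{\hat f(k)}.
\]
For $r>0$, we write $f\in\CG^r$ if $\norm{\partial_x^\alpha\partial_v^\beta f}_{L^2_{x,v}}\le C^{|\alpha|+|\beta|+1}[(|\alpha|+|\beta|)!]^r$ for all $\alpha,\beta$. Set
\[
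\kappa=\max\Big\{1,\frac1{2s}\Big\},\qquad \varsigma=\frac{1+2s}{2s}.
\]
The constants $c,C>0$ depend only on the kernel unless stated otherwise.

A real function $f_0$ is called \emph{admissible} if $\mu+\sqrt\mu f_0\ge0$, $P\hat f_0(0)=0$ and $\norm{f_0}_{L^1_kL^2_v}\le\varepsilon_0$. For small $\varepsilon_0$, every admissible datum gives a unique global mild solution of \eqref{eq} with $F\ge0$; see \cite{DLSS}.

\begin{theorem}\label{upper}
There are $\varepsilon_0,\lambda_0>0$ with the following property. For each admissible $f_0$ there is a sequence $\mathfrak a(k)\ge0$, with $\sum_k\mathfrak a(k)\le C\norm{f_0}_{L^1_kL^2_v}$, such that
\begin{equation}\label{main}
(t|k|)^m\norm{\partial_v^\beta\hat f(t,k)}\le\mathfrak a(k)\,e^{-\lambda_0t}\Big[C\big(N+N^\kappa t^{-\frac1{2s}}\big)\Big]^N,\qquad N=m+|\beta|,
\end{equation}
for all $t>0$, $k\in\Z^3$, $m\in\Z_+$ and $\beta\in\Z_+^3$. The last factor is $1$ if $N=0$. In particular $f(t)\in\CG^\kappa$, and
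\begin{equation}\label{decay}
\norm{\hat f(t,k)}\le C\mathfrak a(k)\exp\Big(-\lambda_0t-c\min\big\{t|k|,\ (t^\varsigma|k|)^{1/\kappa}\big\}\Big).
\end{equation}
\end{theorem}

We measure the spatial regularity at time $t$ by
\[
\mathcal R(t;f)=\liminf_{|k|\to\infty}|k|^{-1/\kappa}\log\frac1{\norm{\hat f(t,k)}}.
\]
For $s\ge1/2$ this is the radius of analyticity in $x$. By \eqref{decay},
\begin{equation}\label{radius}
\mathcal R(t;f)\ge ct^{1+2s}\quad\text{if }s<\tfrac12,\qquad\qquad \mathcal R(t;f)\ge c\min\{t,t^\varsigma\}\quad\text{if }s\ge\tfrac12.
\end{equation}

If $f_0$ is admissible and $0\le z\le1$, then $zf_0$ is admissible. We denote its solution by $f_z$, and put $F_z=\mu+\sqrt\mu f_z$. Let $w(K)=K$ if $\gamma>0$, and $w(K)=K\log K$ if $\gamma=0$.

\begin{theorem}\label{lower}
\textup{(i)} If $s\le1/2$, there is an admissible $f_0$ such that
\[
\int_0^1\mathcal R(t;f_z)\,dz\le Ct^{1+2s}\qquad\text{for all }t>0.
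\]
\textup{(ii)} For every $s\in(0,1)$ there are an admissible $f_0$ and integers $2\le K_1<K_2<\cdots$ such that
\begin{equation}\label{lowii}
\int_0^1\log\frac1{\norm{\hat f_z(t,K_je_1)}}\,dz\le C\big(t\,w(K_j)+\log K_j\big)\qquad\text{for all }t>0,\ j\ge1.
\end{equation}
If $\gamma>0$, then \eqref{lowii} also holds with $\hat F_z$ in place of $\hat f_z$.
\end{theorem}

\begin{corollary}\label{cor}
For every kernel satisfying \eqref{kern}, each of the following holds for a suitable admissible $f_0$.

\textup{(a)} For every $t>0$ and almost every $z\in(0,1)$, the function $f_z(t)$ belongs to no $\CG^r$ with $r<\kappa$.

\textup{(b)} If $\gamma>0$ and $s\ge1/2$, then $\int_0^1\mathcal R(t;f_z)\,dz\le Ct$ for all $t>0$. Moreover, for every $t>0$ and almost every $z$, $F_z(t)$ is not an entire $L^2_v$-valued function of $x$.

\textup{(c)} For almost every $z$, there are no $r<\varsigma$ and $C_z$ such that
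\begin{equation}\label{global}
\sup_{t\ge1}t^{\varsigma|\alpha|}\norm{\partial_x^\alpha f_z(t)}_{L^1_kL^2_v}\le C_z^{|\alpha|+1}(|\alpha|!)^r\qquad\text{for all }\alpha.
\end{equation}
\end{corollary}

Thus the optimal index is $\kappa$ in the whole range \eqref{kern}. The order of \eqref{radius} is optimal for all $t>0$ when $s<1/2$, and for $t\ge1$ when $s\ge1/2$ and $\gamma>0$.

Two finer points are not settled. When $\gamma=0$, the logarithm in $w$ leaves open whether the bounds in (b) hold. When $s>1/2$, we do not determine the order of $\mathcal R$ as $t\to0$.

\subsection{Related literature on regularity}
The index obtained in \cite{DLL} is $\varsigma$. That paper also records, in the whole-space setting, the conjecture that the right index is $1/(2s)$. This is the index of the fractional Kolmogorov equation \cite{MX}, and it is attained for spatially homogeneous Maxwellian molecules \cite{BHRV}.

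Chen, Li and Xu \cite{CLX} reached the index $\kappa$ and checked the sharpness of $1/(2s)$ on the Kolmogorov equation. For $s>1/2$ and $\gamma>0$, they gave a heuristic reason why analyticity should be optimal. For $s>1/2$ and $\gamma=0$, they expected the index $1/(2s)$ and left this open. Corollary \ref{cor}(a) confirms the first expectation and refutes the second. It also refutes the periodic form of the conjecture for every $s>1/2$.

The closest result to Theorem \ref{upper} is due to Li, Liu and Wang \cite{LLW}. For $t\le1$ they obtained the time weights in \eqref{main}. For $t\ge1$ they proved \eqref{global} with $r=\varsigma$, and also its analogue with weight $t^{|\alpha|}$ and $r=\kappa$. They left open whether \eqref{global} holds with $r=\kappa$. By Corollary \ref{cor}(c) it does not, and their exponent $r=\varsigma$ is optimal.

Estimate \eqref{main} implies their supremum-in-time bounds. It adds exponential decay, and velocity derivatives for $t\ge1$. For $s<1/2$ it improves their lower bound for $\mathcal R$ at large times from $t^{2s}$ to $t^{1+2s}$. Soft potentials, which we do not treat, are studied in \cite{HJL}.

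\subsection{Strategy of the proof}
Theorem \ref{upper} uses the time-dependent vector fields of \cite{CLX} together with a macro-micro estimate, as in \cite{LLW}. We rescale the fields to a fixed final time, and estimate each Fourier mode of each Picard iterate separately.

For the lower bounds, let $S_k(t)$ be the semigroup generated by $\CL-ik\cdot v$. Heuristically, if $\epsilon$ is small and $\tau=\epsilon k$ is of order one, then
\[
\tr S_k(\epsilon)\approx\int_{\R^3}e^{-i\tau\cdot v}n_\epsilon(v)\,dv,
\]
where $n_\epsilon$ is the diagonal of the kernel of $e^{\epsilon\CL}$. For the Kolmogorov equation $n_\epsilon$ is constant, so the integral vanishes for $\tau\ne0$. For the Boltzmann equation $n_\epsilon$ decays in $v$. When $\gamma=0$, this decay comes from the diffusion on spheres, which the model omits. The trace is therefore large for some $\tau\neq0$, and Lidskii's theorem gives an eigenvalue with decay rate $O(w(|k|))$.

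Lidskii's theorem was used to disprove analytic hypoellipticity in \cite{CHL,HRW}. We localize the traces by the exponential weight method of Davies \cite{Dav}. For $s\le1/2$ we also use holomorphic dependence on the background density. Holomorphic dependence on the amplitude $z$ then transfers the bounds to the nonlinear equation.

\subsection{Arrangement of the paper}
Section \ref{sec2} contains the collision estimates and the linear theory. Theorem \ref{upper} is proved in Section \ref{sec3}. Section \ref{sec4} gives lower bounds for $S_k(t)$, and Section \ref{sec5} deduces Theorem \ref{lower} and Corollary \ref{cor}. The appendix lists the facts on Schatten classes that we use.

\section{Preliminaries}\label{sec2}

The operator $\CL$ is self-adjoint and nonpositive, it commutes with rotations, and
\[
P(\Gamma(g,h)+\Gamma(h,g))=0.
\]
Let $D$ be its form domain, with norm $|h|_D^2=\norm h^2-(\CL h,h)$, and let $D'$ be the dual space. We use three known estimates:
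\begin{gather}
-(\CL h,h)\ge c|(1-P)h|_D^2,\label{coer}\\
|\Gamma(g,h)|_{D'}\le C\norm g\,|h|_D,\label{tri}\\
|h|_D\sim\norm{\comi v^{s+\gamma/2}h}+\norm{\comi v^{\gamma/2}h}_{H^s}+\norm{(-\Delta_{\mathbb S^2})^{s/2}\comi v^{\gamma/2}h}.\label{equiv}
\end{gather}
For \eqref{coer} and \eqref{tri} see \cite{GS,AMUXY}. For \eqref{equiv} see \cite{AHL}, and \cite{He} for this form with the Laplace--Beltrami operator.

Let $E=\{u\in L^2:vu,\ \nabla u,\ v\wedge\nabla u\in L^2\}$. Since $|v|^2-\Delta_v$ commutes with $\Delta_{\mathbb S^2}$, \eqref{equiv} says that
\begin{equation}\label{interp}
\comi v^{\gamma/2}D=[L^2,E]_s.
\end{equation}
Translations and multiplications by $W^{1,\infty}$ functions are bounded on $L^2$ and on $E$. Hence translations and modulations form strongly continuous groups on $D$, and
\begin{equation}\label{mod}
|e^{i\xi\cdot v}h|_D\le C\comi\xi^s|h|_D,\qquad\xi\in\R^3.
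\end{equation}

As in \cite{DLL}, we introduce
\[
\CT(g,h,\omega)=\iint B(v-v_*,\sigma)\,\omega_*(g'_*h'-g_*h)\,d\sigma\,dv_*,
\]
so that $\Gamma(g,h)=\CT(g,h,\sqrt\mu)$. The map $\CT$ commutes with simultaneous translation of its three arguments. By conservation of momentum,
\begin{equation}\label{conj}
\CT(e^{\xi\cdot v}g,e^{\xi\cdot v}h,\omega)=e^{\xi\cdot v}\CT(g,h,e^{\xi\cdot v}\omega).
\end{equation}

\begin{lemma}\label{hol}
The operators $\CL_\zeta=e^{i\zeta\cdot v}\CL e^{-i\zeta\cdot v}$ extend to an entire family of bounded operators $D\to D'$, $\zeta\in\C^3$. If $\partial_e$ is a coordinate derivative in $v$ and $\CL^{(j)}=(\operatorname{ad}\partial_e)^j\CL$, then
\begin{equation}\label{cauchy}
|\CT(g,h,\partial_e^j\sqrt\mu)|_{D'}\le C^{j+1}j!\,\norm g\,|h|_D,\qquad|\CL^{(j)}h|_{D'}\le C^{j+1}j!\,|h|_D.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega_\xi=e^{\xi\cdot v}\sqrt\mu$ for $\xi\in\C^3$. This is a constant times a modulated translate of $\sqrt\mu$. By translation invariance, \eqref{conj} and \eqref{tri}, the bilinear map $\CT(\cdot,\cdot,\omega_\xi):L^2\times D\to D'$ is bounded, locally uniformly in $\xi$. On Schwartz functions it is entire in $\xi$, so it is entire in norm. By \eqref{conj},
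\[
\CL_\zeta h=\CT(\omega_{i\zeta},h,\omega_{-i\zeta})+\CT(h,\omega_{i\zeta},\omega_{-i\zeta}),
\]
which proves the first claim.

Next let $\nu_\xi=\sqrt\mu(\cdot+\xi)=e^{-\xi\cdot\xi/4}\omega_{-\xi/2}$. The conjugate of $\CL$ under translation by $\xi$ is the entire family $h\mapsto\CT(\nu_\xi,h,\nu_\xi)+\CT(h,\nu_\xi,\nu_\xi)$. Cauchy's estimates at $\xi=0$ give \eqref{cauchy}.
\end{proof}

For $k\in\R^3$, consider
\begin{equation}\label{lin}
\partial_th+ik\cdot v\,h-\CL h=g,\qquad h(0)=h_0.
\end{equation}
The function $u=e^{itk\cdot v}h$ solves $\partial_tu-\CL_{tk}u=e^{itk\cdot v}g$. By \eqref{mod}, the forms $1-\CL_{tk}$ are bounded and coercive on $D$, locally uniformly in $t$. Lions' theorem \cite[Chapter 3]{LM} therefore gives, for $h_0\in L^2$ and $g\in L^2(0,T;D')$, a unique solution $h\in C([0,T];L^2)\cap L^2(0,T;D)$. It satisfies
\begin{equation}\label{energy}
\frac12\frac d{dt}\norm h^2-(\CL h,h)=\re(g,h).
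\end{equation}
For $g=0$ we obtain a contraction semigroup $S_k(t)$.

In Lions' theorem, the solution operator is the inverse of an isomorphism. Solutions therefore depend smoothly, or holomorphically, on parameters whenever the forms do.

For a small $\lambda_0>0$, set
\[
\norm h_{X_T}=\sup_{0\le t\le T}e^{\lambda_0t}\norm{h(t)}+\norm{e^{\lambda_0t}h}_{L^2(0,T;D)},\qquad\norm g_{Y_T}=\norm{e^{\lambda_0t}g}_{L^2(0,T;D')}.
\]

\begin{lemma}\label{hypo}
If $\lambda_0\ge0$ is small enough, the solution of \eqref{lin} satisfies, for all $k\in\Z^3$ and $T>0$,
\[
\norm h_{X_T}\le C\big(\norm{h_0}+\norm g_{Y_T}+\mathbf 1_{k=0}\norm{e^{\lambda_0t}Ph}_{L^2(0,T;L^2)}\big).
\]
\end{lemma}

\begin{proof}
It suffices to treat $\lambda_0=0$. Indeed, $e^{\lambda_0t}h$ solves \eqref{lin} with source $e^{\lambda_0t}(g+\lambda_0h)$, and the extra term can be absorbed. Extend $g$ by zero for $t>T$. By \eqref{energy} and \eqref{coer},
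\begin{equation}\label{micro}
\sup_{t\geq0}\norm{h}^2+\int_0^\infty|(1-P)h|_D^2\,dt\le C\big(\norm{h_0}^2+\norm g_{Y_T}\norm h_{L^2(0,T;D)}\big).
\end{equation}
This proves the case $k=0$.

For $k\ne0$, take Laplace transforms $\tilde h(p)$, $\tilde g(p)$ with $\re p>0$, and test the equation against $\phi=(p+ik\cdot v)P\tilde h$. This function lies in a fixed finite-dimensional space of Schwartz functions. A product of nonzero polynomials is nonzero, so compactness gives $\norm\phi\ge c|(p,k)|\norm{P\tilde h}$. The tested equation yields
\[
\norm\phi\le C\big(\norm{h_0}+|\tilde g|_{D'}+|(p,k)|\,|(1-P)\tilde h|_D\big).
\]
Since $|k|\ge1$, we obtain
\[
\norm{P\tilde h}\le C\big(\comi{\operatorname{Im}p}^{-1}\norm{h_0}+|\tilde g|_{D'}+|(1-P)\tilde h|_D\big).
\]
Apply Plancherel's theorem, let $\re p\to0$, and combine the result with \eqref{micro}.
\end{proof}

\section{Gevrey smoothing effect for all positive times}\label{sec3}

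Let $f_0\in L^1_kL^2_v$ satisfy $P\hat f_0(0)=0$, and put $a(k)=\norm{\hat f_0(k)}$. Define $\hat f^{(1)}(t,k)=S_k(t)\hat f_0(k)$. For $n\ge2$, define $f^{(n)}$ by
\begin{equation}\label{picard}
(\partial_t+v\cdot\nabla_x-\CL)f^{(n)}=\sum_{j=1}^{n-1}\Gamma(f^{(j)},f^{(n-j)}),\qquad f^{(n)}|_{t=0}=0.
\end{equation}
The sum is symmetric, so $P$ annihilates it. We write $a^{*n}$ for the $n$-fold convolution on $\Z^3$.

\begin{proposition}\label{iter}
There is $C_1$ such that, for all $n\ge1$ and $T>0$, we have $\norm{\hat f^{(n)}(k)}_{X_T}\le C_1^na^{*n}(k)$. Moreover, $f^{(n)}$ satisfies \eqref{main} with $\mathfrak a(k)$ replaced by $C_1^na^{*n}(k)$.
\end{proposition}

\subsection{Vector fields and commutators}
Fix $T>0$, $N\ge1$, a coordinate vector $e$ and an integer $\nu\ge1/s$. Set
\[
\theta=t/T,\qquad\ell=\min\{T^{1/(2s)},1\},\qquad T_+=\max\{T,1\},\qquad R_0=1+N^{\kappa-1}T_+^{-1/(2s)}.
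\]
Let $y_1(\theta)=\theta^\nu$ and $y_2(\theta)=\theta^{\nu+1}$. On the Fourier mode $k$, define
\[
H_q=\ell\big(iTy_q(\theta)\,k\cdot e+y_q'(\theta)\,\partial_e\big),\qquad q=1,2.
\]
These fields vanish at $t=0$, and
\[
[\partial_t+ik\cdot v,\ H_q^j]=j\ell T^{-1}y_q''\,\partial_eH_q^{j-1}.
\]
Write $[h]_j=\max_q\norm{H_q^jh}_{X_T}$ and $[g]'_j=\max_q\norm{H_q^jg}_{Y_T}$. The constants below do not depend on $T$, $N$ or $k$.

\begin{lemma}\label{comm}
For $1\le j\le N$ and every $\delta>0$,
\[
\norm{j\ell T^{-1}y_q''\,\partial_eH_q^{j-1}h}_{Y_T}\le\delta[h]_j+C_\delta\,jR_0[h]_{j-1}.
\]
\end{lemma}

\begin{proof}
We use the inclusions $D\subset H^s$ and $H^{-s}\subset D'$.

Suppose $s\ge1/2$, and let $u=e^{\lambda_0t}H_q^{j-1}h$. We must show that $\ell T^{-1}\norm u_{L^2(0,T;H^{1-s})}\le C[h]_{j-1}$. This is clear for $T\ge1$. For $T\le1$, interpolation between $L^2(0,T;H^s)$ and $L^2(0,T;L^2)$ gives
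\[
\norm u_{L^2(0,T;H^{1-s})}\le CT^{1-\frac1{2s}}[h]_{j-1},
\]
and $\ell T^{-1}=T^{\frac1{2s}-1}$.

Suppose $s<1/2$, and let $\eta$ be dual to $v$. The symbol of $H_q$ is $im_q$, where $m_q=\ell(Ty_qk+y_q'\eta)\cdot e$. Put $\mathfrak m=\max_q|m_q|$. Since $m_2-\theta m_1=\ell\theta^\nu\eta\cdot e$, we have $\ell\theta^\nu|\eta\cdot e|\le2\mathfrak m$. Also $|y_q''|\le C\theta^{\nu-2}\le C\theta^{\nu(1-2s)}$ and $\ell^{2s}/T=1/T_+$. By Young's inequality,
\[
j\ell T^{-1}|y_q''|\,|\eta\cdot e|\,\mathfrak m^{j-1}\le C\frac j{T_+}|\eta|^{2s}\mathfrak m^{j-2s}\le|\eta|^{2s}\Big(\delta\mathfrak m^j+C_\delta\Big(\frac j{T_+}\Big)^{\frac1{2s}}\mathfrak m^{j-1}\Big).
\]
Now use $(j/T_+)^{1/(2s)}\le jR_0$ and $\mathfrak m^j\le|m_1|^j+|m_2|^j$, and rename $\delta$.
\end{proof}

\subsection{Linear estimate with derivatives}
Let $R=C_2R_0$, where $C_2$ is a large constant, and set
\[
\normm h=\sum_{j=0}^N\frac{[h]_j}{j!\,R^j},\qquad\normm g'=\sum_{j=0}^N\frac{[g]'_j}{j!\,R^j}.
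\]

\begin{lemma}\label{linder}
Suppose $h_0\in H^\infty$ and $\partial_v^\beta g\in Y_T$ for all $\beta$. If $k=0$, suppose also that $Ph_0=0$ and $Pg=0$. Then the solution of \eqref{lin} satisfies $\partial_v^\beta h\in X_T$ for all $\beta$, and
\[
\normm h\le C(\norm{h_0}+\normm g').
\]
\end{lemma}

\begin{proof}
A difference quotient of $h$ in $v$ solves \eqref{lin} with a source that is bounded in $Y_T$. This is because the translates of $\CL$ form a smooth family of operators $D\to D'$, as in the proof of Lemma \ref{hol}. Induction gives $\partial_v^\beta h\in X_T$ for all $\beta$.

Lemma \ref{hypo} gives $[h]_0\le C(\norm{h_0}+[g]'_0)$, since $Ph=0$ when $k=0$. For $j\ge1$, the function $H_q^jh$ vanishes at $t=0$ and solves \eqref{lin} with source
\[
H_q^jg+j\ell T^{-1}y_q''\,\partial_eH_q^{j-1}h+\sum_{l<j}\binom jl(\ell y_q')^{j-l}\CL^{(j-l)}H_q^lh.
\]
If $k=0$, integration by parts gives $\norm{PH_q^jh}\le C^{j+1}j!\norm h$. Lemmas \ref{hypo} and \ref{comm}, together with \eqref{cauchy}, now yield
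\[
[h]_j\le C[g]'_j+CjR_0[h]_{j-1}+C\sum_{l<j}C^{j-l}\frac{j!}{l!}[h]_l.
\]
Divide by $j!R^j$ and sum over $j$. For large $C_2$, the last two terms contribute at most $\frac12\normm h$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Proposition \ref{iter}]
Assume first that $f_0$ has finitely many Fourier modes, each in $H^\infty$. Let $g$ and $h$ have spatial frequencies $k-k'$ and $k'$. Leibniz's formula gives
\[
H_q^j\Gamma(g,h)=\sum_{j_1+j_2+j_3=j}\frac{j!}{j_1!j_2!j_3!}\,\CT\big(H_q^{j_1}g,\ H_q^{j_2}h,\ (\ell y_q'\partial_e)^{j_3}\sqrt\mu\big).
\]
By \eqref{cauchy}, $\normm{\Gamma(g,h)}'\le C\normm g\,\normm h$ when $C_2$ is large. By Lemma \ref{linder}, the sequences $x_n(k)=\normm{\hat f^{(n)}(k)}$ satisfy
\[
x_1\le Ca,\qquad x_n\le C\sum_{j=1}^{n-1}x_j*x_{n-j}.
\]
The Catalan numbers are at most $4^n$, so $x_n\le C_1^na^{*n}$. The term $j=0$ gives the bound in $X_T$.

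At $t=T$, the symbols of $H_1$ and $H_2$ have moduli $\ell|(Tk+\nu\eta)\cdot e|$ and $\ell|(Tk+(\nu+1)\eta)\cdot e|$. Taking all three choices of $e$, we obtain for $m+|\beta|=N$
\[
e^{\lambda_0T}(T|k|)^m\norm{\partial_v^\beta\hat f^{(n)}(T,k)}\le C^N\ell^{-N}N!\,R_0^N\,C_1^na^{*n}(k).
\]
Since $NR_0/\ell\le2(N+N^\kappa T^{-1/(2s)})$, this is the required estimate at the arbitrary time $T$.

For general $f_0$, truncate its Fourier series and its Hermite expansion. This does not increase $a(k)$, and it preserves $P\hat f_0(0)=0$. The iterates converge in $\ell^1(\Z^3;X_T)$ by Lemma \ref{hypo} and \eqref{tri}. The bounds pass to the limit by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Choose $\varepsilon_0\le1/(8C_1)$. The series $\sum_nf^{(n)}$ converges in $\ell^1(\Z^3;X_T)$ to a solution of \eqref{eq}. It coincides with the solution of \cite{DLSS}: both are small in this space with $\lambda_0=0$, so Lemma \ref{hypo} and \eqref{tri} show that their difference vanishes.

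Thus \eqref{main} holds with $\mathfrak a=\sum_nC_1^na^{*n}$. To obtain \eqref{decay}, take $\beta=0$ and let $m$ be the integer part of $c\min\{t|k|,(t^\varsigma|k|)^{1/\kappa}\}$, with $c$ small.
\end{proof}

\section{Lower bounds for the linearized semigroup}\label{sec4}

This section proves the following two propositions.

\begin{proposition}\label{mild}
Let $s\le1/2$ and $t>0$. For every $K\ge K_0(t)$ there is $k\in\Z^3$ with $K/2\le|k|\le K$ and
\[
\norm{S_k(t)\sqrt\mu}\ge\exp\big(-C(1+t+t^{1+2s}K^{2s})\big).
\]
\end{proposition}

\begin{proposition}\label{eig}
Let $0<s<1$. For infinitely many positive integers $K$ there are $\lambda_K\in\C$ and a unit vector $h_K\in L^2_v$ such that
\[
S_{Ke_1}(t)h_K=e^{-\lambda_Kt}h_K\quad\text{for all }t\ge0,\qquad\re\lambda_K\le Cw(K).
\]
If $\gamma>0$, this holds for all large $K$, and $\norm{\sqrt\mu h_K}\ge c$.
\end{proposition}

\subsection{Complex background density}

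\begin{proof}[Proof of Proposition \ref{mild}]
For $\re\rho>0$, let $u_\rho$ solve
\[
\partial_tu+iKv_1u=\rho\CL u,\qquad u(0)=\sqrt\mu.
\]
The solution is constructed as for \eqref{lin}, and $\norm{u_\rho}\le1$ by the energy identity. Let $\phi(t')=e^{-it'Kv_1}\sqrt\mu$ and $G(\rho)=(u_\rho(t),\phi(t))$. Then $G$ is holomorphic and $|G|\le1$.

For $\rho>0$ we have $G(\rho)-1=\rho\int_0^t(\CL u_\rho,\phi)\,dt'$ and $-\rho\int_0^t(\CL u_\rho,u_\rho)\,dt'\le1/2$. The Cauchy--Schwarz inequality and \eqref{mod} give
\[
|G(\rho)-1|^2\le C\rho A,\qquad A=1+t\comi{tK}^{2s}.
\]
Hence $|G(\rho_0)|\ge1/2$ at $\rho_0=c/A\le1$.

Let $n=\lceil6/\rho_0\rceil$, so that $n\le CA$ and $n=O_t(K)$. Every positive integer congruent to $1$ modulo $4$ is a sum of three squares. The numbers $K/|k|$, $k\in\Z^3\setminus\{0\}$, are therefore $O(K^{-2})$-dense in $[1,2]$. For large $K$ we can choose points $\rho_j=K/|k_j|\in[1,2]$, $1\le j\le n$, with $\rho_{j+1}-\rho_j\ge1/(2n)$.

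Put $b_j(\rho)=(\rho-\rho_j)/(\rho+\rho_j)$. Then
\[
\prod_j|b_j(\rho_0)|\le e^{-n\rho_0/2}\le\frac18,\qquad\prod_{l\ne j}|b_l(\rho_j)|\ge\frac{(j-1)!\,(n-j)!}{(8n)^{n-1}}\ge C^{-n}.
\]
The function $I=\sum_jG(\rho_j)\prod_{l\ne j}b_l/b_l(\rho_j)$ agrees with $G$ at every $\rho_j$. On the half-plane it is bounded by $\Sigma=C^n\max_j|G(\rho_j)|$. The maximum principle gives $|G-I|\le(1+\Sigma)\prod_j|b_j|$. At $\rho_0$ this yields $\frac12\le\Sigma+\frac18(1+\Sigma)$, so $\Sigma\ge1/3$.

Thus $|G(\rho_j)|\ge e^{-CA}$ for some $j$. By rescaling time, rotation invariance and contractivity,
\[
|G(\rho_j)|\le\norm{u_{\rho_j}(t)}=\norm{S_{k_j}(\rho_jt)\sqrt\mu}\le\norm{S_{k_j}(t)\sqrt\mu}.\qedhere
\]
\end{proof}

\subsection{Trace estimates}
Let $M$ be large, and set
\[
\epsilon=M^{-2s},\qquad\Lambda=(1-\epsilon\CL)^{1/2}.
\]
All constants below are independent of $M$. We write $\norm\cdot_p$ for the Schatten norms on $L^2_v$, and $\norm\cdot_\infty$ for the operator norm.

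Fix a small $\delta>0$. For complex parameters with $|\rho-1|,|\tau|,|\zeta|\le2\delta$, put
\[
\mathcal A(\theta)=-\epsilon\rho\,\CL_{\theta\tau+\zeta},\qquad0\le\theta\le1.
\]
Since $\epsilon|h|_D^2\le\norm{\Lambda h}^2$, Lemma \ref{hol} shows that, for small $\delta$,
\begin{equation}\label{form}
1+\mathcal A(\theta)=\Lambda(1+\mathcal E(\theta))\Lambda,\qquad\norm{\mathcal E(\theta)}_\infty\le\tfrac12,\qquad\norm{\mathcal E'(\theta)}_\infty\le C.
\end{equation}
Let $U^\zeta(\theta,\theta')$ be the propagator of $u'+\mathcal A(\theta)u=0$. It is holomorphic in $(\rho,\tau,\zeta)$. Write $U_{\rho,\tau}(\theta)=U^0(\theta,0)$. For real $\rho$ and $\tau$,
\begin{equation}\label{link}
S_k(\rho\epsilon\theta)=e^{-i\theta\tau\cdot v}U_{\rho,\tau}(\theta),\qquad k=\frac\tau{\rho\epsilon}.
\end{equation}

\begin{lemma}\label{smooth}
For $0\le\theta'<\theta\le1$, we have $\norm{\Lambda U^\zeta(\theta,\theta')}_\infty\le C(\theta-\theta')^{-1/2}$.
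\end{lemma}

\begin{proof}
Let $u$ be a solution with $\norm{u(\theta')}=1$. By \eqref{form} and the energy estimate,
\[
\sup_\theta\norm u^2+\int_{\theta'}^1\big(\norm{\Lambda u}^2+\norm{\Lambda^{-1}u'}^2\big)\,d\theta\le C.
\]
The function $u(\theta'+r(\theta-\theta'))$ solves a problem that depends smoothly on $r$. Differentiating at $r=1$, we see that $\tilde u=(\theta-\theta')u'$ solves
\[
\tilde u'+\mathcal A\tilde u=u'-(\theta-\theta')\mathcal A'u,\qquad\tilde u(\theta')=0.
\]
The energy estimate gives $\norm{\tilde u}\le C$. Finally, $\frac12\norm{\Lambda u}^2\le\norm u^2+\norm{u'}\norm u$ by \eqref{form}.
\end{proof}

Choose spherical harmonics $Y_{lm}$ with polar axis $e_1$. Let $\Pi$ be the orthogonal projection onto the functions that involve only harmonics with $m\ge M$. It commutes with $\Lambda$ and with multiplication by functions of $(v_1,|v|)$. It also commutes with $U^0$ when $\tau\in\C e_1$. On its range $l\ge M$, so \eqref{equiv} gives
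\begin{equation}\label{confine}
\norm{\comi v^{\gamma/2}\Pi\Lambda^{-1}}_\infty\le C.
\end{equation}

\begin{lemma}\label{trace}
For $\theta\in\{1/2,1\}$,
\begin{equation}\label{tr1}
\norm{\comi v^{-3/2}U_{\rho,\tau}(\theta)}_1\le CM^3,\qquad\norm{U_{\rho,\tau}(\theta)}_1\le CM^{9/2}.
\end{equation}
If $\gamma>0$ and $\tau\in\C e_1$, then also
\begin{equation}\label{tr2}
\norm{\comi v^{\gamma/2}\Pi U_{\rho,\tau}(\theta)}_1\le CM^3.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Fix an integer $p_0>3/s$. We claim that
\begin{equation}\label{kss}
\norm{\comi v^{-3/(2p_0)}\Lambda^{-1}}_{p_0}^{p_0}\le CM^3.
\end{equation}
By \eqref{equiv} and $\gamma\ge0$, we have $\Lambda^2\ge c(1+\epsilon(-\Delta_v)^s+\epsilon(-\Delta_{\mathbb S^2})^s)$. On functions $r^{-1}u(r)Y_{lm}$, where $r=|v|$, the operator $-\Delta_v$ dominates the Dirichlet operator $-\partial_r^2$ on the half-line. Operator monotonicity of $x\mapsto x^s$ gives
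\[
\Lambda^2\ge c\bigoplus_{l,m}\big(1+(l/M)^{2s}+(-\partial_r^2/M^2)^s\big).
\]
Extend $u$ to an odd function and apply \eqref{KSS}. The left side of \eqref{kss} is then at most
\[
C\int_\R\comi r^{-3/2}dr\ \sum_{l\ge0}(2l+1)\int_\R\big(1+(l/M)^{2s}+|\xi/M|^{2s}\big)^{-p_0/2}d\xi\le CM^3.
\]

\emph{Step 2.} Let $\chi_j$, $j\in\Z^3$, be the indicator function of $j+[0,1)^3$. Fix an integer $p\ge p_0+3/(2s)$, and put $\alpha_j=\norm{\chi_j\Lambda^{-1}}_p$. Split $[0,\theta]$ into $p$ equal intervals. On each of them,
\[
\chi_jU^0\chi_{j'}=\chi_je^{-i\zeta\cdot(v-j)}\,U^\zeta\,e^{i\zeta\cdot(v-j)}\chi_{j'}.
\]
This identity holds for real $\zeta$, and hence for complex $\zeta$ by analytic continuation. Take $\zeta=-i\delta(j-j')/|j-j'|$, or $\zeta=0$ if $j=j'$. Lemma \ref{smooth} gives
\[
\norm{\chi_jU^0\chi_{j'}}_p\le C\alpha_je^{-\delta|j-j'|}.
\]
By H\"older's inequality,
\[
\norm{\chi_{j_0}U_{\rho,\tau}(\theta)}_1\le C\sum_{j_1,\dots,j_p}\ \prod_{l=0}^{p-1}\alpha_{j_l}e^{-\delta|j_l-j_{l+1}|}.
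\]
Let $\omega(v)=\comi v^{-3/2}\comi{v/M}^{3/2}$. We have $\omega(j)\le C\comi{j-j'}^3\omega(j')$ and $\prod_l\alpha_{j_l}\le\sum_l\alpha_{j_l}^p$. Therefore
\[
\norm{\omega U_{\rho,\tau}(\theta)}_1\le C\sum_j\omega(j)\alpha_j^p.
\]

Estimate \eqref{equiv} also gives $\norm{\chi_j\Lambda^{-1}}_\infty\le C\comi{j/M}^{-s}$. Hence
\[
\omega(j)\alpha_j^p\le C\comi j^{-3/2}\norm{\chi_j\Lambda^{-1}}_{p_0}^{p_0}.
\]
By \eqref{pinch} and \eqref{kss}, the sum over $j$ is at most $CM^3$. Since $\omega\ge\comi v^{-3/2}$ and $\omega\ge M^{-3/2}$, we obtain \eqref{tr1}.

\emph{Step 3.} Let $\gamma>0$. For $r\ge1$, let $V_r$ be the intersection of the range of $\Pi$ with the spectral subspace $\{\Lambda\le r\}$. By \eqref{confine}, each unit vector $h\in V_r$ has at least half of its $L^2$ mass in $\{|v|\le Cr^{2/\gamma}\}$. Thus
\[
\norm{\comi v^{-3/(2p_0)}h}\ge cr^{-1-3/(\gamma p_0)}\norm{\Lambda h}.
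\]
The min-max principle and \eqref{kss} give $\dim V_r\le Cr^{p_0+3/\gamma}M^3$. Consequently $\norm{\Pi\Lambda^{-1}}_q^q\le CM^3$ for a fixed integer $q>p_0+3/\gamma$.

Split $[0,\theta]$ into $q+1$ equal intervals, and write each factor of $\Pi U_{\rho,\tau}(\theta)$ as $\Pi\Lambda^{-1}\cdot\Lambda U^0$. The leftmost factor absorbs $\comi v^{\gamma/2}$, by \eqref{confine}. Lemma \ref{smooth} and H\"older's inequality for the other $q$ factors give \eqref{tr2}.
\end{proof}

The families in Lemma \ref{trace} are bounded in trace norm and weakly holomorphic. They are therefore holomorphic in trace norm, and Cauchy's estimates apply to them.

\begin{lemma}\label{count}
Let $2\le R\le M$, and suppose that $\gamma=0$ or $R=2$. If $B$ is a bounded operator with $B\ge\mathbf 1_{|v|\le R}\,\Pi$, then $\tr(Be^{\epsilon\CL})\ge cRM^3$.
\end{lemma}

\begin{proof}
Fix $\varphi\in C_c^\infty(0,1)$ with unit $L^2$ norm. For integers $M\le j\le RM-1$ and $M\le m\le l\le2M$, consider
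\[
u=\sqrt M\,r^{-1}\varphi(Mr-j)\,Y_{lm}.
\]
These are at least $cRM^3$ orthonormal functions in the range of $\mathbf 1_{|v|\le R}\Pi$. By \eqref{interp}, they satisfy $|u|_D\le CR^{\gamma/2}M^s\le CM^s$. Jensen's inequality gives $(e^{\epsilon\CL}u,u)\ge e^{\epsilon(\CL u,u)}\ge c$. Since $B$ dominates the projection onto their span, the claim follows by summation.
\end{proof}

\subsection{Existence of eigenvalues}
We first record how a trace produces an eigenvalue. Let $B=S_k(t_*)$, or let $B=\Pi S_k(t_*)$ with $k\in\R e_1$. Suppose that $B$ is of trace class and $\tr B^2\ne0$. By \eqref{lidskii}, $B$ has an eigenvalue $\beta$ with $|\beta|\ge|\tr B^2|/\norm B_1$. The eigenspace is finite-dimensional and invariant under the semigroup. It therefore contains a unit vector $h$ with
\begin{equation}\label{principle}
S_k(t)h=e^{-\lambda t}h\quad(t\ge0),\qquad\re\lambda\le\frac1{t_*}\log\frac{\norm B_1}{|\tr B^2|}.
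\end{equation}

\begin{proof}[Proof of Proposition \ref{eig} for $\gamma>0$]
Take $k=Ke_1$, $\tau=\tau_0e_1$ and $\epsilon=\tau_0/K$, where $0<\tau_0\le\delta$ is fixed below. We have $|e^{-i\tau_0v_1}-1|\le2|\tau_0v|^{\gamma/2}$. By \eqref{link}, \eqref{tr2} and Cauchy's estimate,
\begin{align*}
\norm{\Pi S_k(\epsilon)-\Pi e^{\epsilon\CL}}_1&\le\norm{(e^{-i\tau_0v_1}-1)\Pi U_{1,\tau}(1)}_1+\norm{\Pi(U_{1,\tau}(1)-U_{1,0}(1))}_1\\
&\le C\tau_0^{\gamma/2}M^3.
\end{align*}
Lemma \ref{count} gives $\tr(\Pi e^{\epsilon\CL})\ge cM^3$. Fix $\tau_0$ small. Then $B=\Pi S_k(\epsilon/2)$ satisfies $|\tr B^2|\ge cM^3$ and $\norm B_1\le CM^3$ for all large $K$.

By \eqref{principle}, there is an eigenvector $h_K$ in the range of $\Pi$ with $\re\lambda_K\le C/\epsilon\le CK$. Identity \eqref{energy} gives $-(\CL h_K,h_K)=\re\lambda_K$, so $\norm{\Lambda h_K}\le C$. By \eqref{confine}, half of the mass of $h_K$ lies in a fixed ball. Hence $\norm{\sqrt\mu h_K}\ge c$.
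\end{proof}

\begin{proof}[Proof of Proposition \ref{eig} for $\gamma=0$]
Write $U_\tau=U_{1,\tau}(1)$, and let $Z(\tau)=\tr(e^{-i\tau\cdot v}U_\tau)$ for real $|\tau|\le\delta$.

\emph{Step 1: averages of the trace.} Let $\phi\in C_c^\infty(\{|\tau|<1\})$, $\psi(v)=\int\phi(\tau)e^{-i\tau\cdot v}d\tau$ and $R\ge1/\delta$. We claim that
\begin{gather}
\Big|\int\phi(R\tau)Z(\tau)\,d\tau-R^{-3}\tr\big(\psi(v/R)e^{\epsilon\CL}\big)\Big|\le C\norm\phi_{C^2}R^{-5/2}M^3,\label{av1}\\
\Big|\int\phi(R\tau)Z(\tau)\,d\tau\Big|\le C\norm\phi_{C^2}R^{-3/2}M^3.\label{av2}
\end{gather}
The difference in \eqref{av1} equals $\tr\int\phi(R\tau)e^{-i\tau\cdot v}(U_\tau-U_0)\,d\tau$. Integrate by parts, using
\[
e^{-i\tau\cdot v}=\comi{v/R}^{-2}(1-R^{-2}\Delta_\tau)e^{-i\tau\cdot v}.
\]
We have $\comi{v/R}^{-2}\le R^{3/2}\comi v^{-3/2}$. For $|\tau|\le1/R$ and $|\alpha|\le2$, \eqref{tr1} and Cauchy's estimates give
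\[
\norm{\comi{v/R}^{-2}\partial_\tau^\alpha(U_\tau-U_0)}_1\le CR^{3/2}R^{|\alpha|-1}M^3.
\]
The region of integration has volume $O(R^{-3})$, so \eqref{av1} follows. The same computation with $U_\tau$ in place of $U_\tau-U_0$ gives \eqref{av2}.

\emph{Step 2: a large trace away from $\tau=0$.} Choose $\phi$ so that $\psi\ge\mathbf 1_{|v|\le1}$. A large multiple of $\phi_0*\phi_0$ will do, with $\phi_0\ge0$ even and supported in $\{|\tau|<1/2\}$. By Lemma \ref{count}, the second term in \eqref{av1} is at least $cR^{-2}M^3$. We can therefore fix $R_1$ and $c_1>0$ such that, for all large $M$,
\[
\Big|\int\phi(R_1\tau)Z(\tau)\,d\tau\Big|\ge c_1M^3.
\]
Let $\chi\in C_c^\infty(\{|\tau|<1\})$ equal $1$ near the origin. Apply \eqref{av2} with $R=R_2\geq R_1$ to the function $\chi(\tau)\phi(R_1\tau/R_2)$. For a large fixed $R_2$, this gives
\[
\Big|\int\chi(R_2\tau)\phi(R_1\tau)Z(\tau)\,d\tau\Big|\le\frac{c_1}2M^3.
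\]
Subtracting, we find for every large $M$ a real $\tau$ with $c\le|\tau|\le\delta$ and $|Z(\tau)|\ge cM^3$. By rotation invariance we may take $\tau=|\tau|e_1$.

\emph{Step 3: passage to an integer frequency.} The function $G(\rho)=\tr(e^{-i\tau\cdot v}U_{\rho,\tau}(1))$ is holomorphic and bounded by $CM^{9/2}$ for $|\rho-1|<2\delta$. Also $G(1)=Z(\tau)$.

Fix an integer $n>1/s$. Let $K^{(1)},\dots,K^{(n)}$ be the first $n$ integers larger than $|\tau|/\epsilon$, and put $\rho_j=|\tau|/(\epsilon K^{(j)})$. These points lie within $C\epsilon$ of $1$ and are $c\epsilon$-separated. Lagrange interpolation gives
\[
|G(1)|\le C\max_j|G(\rho_j)|+C\epsilon^nM^{9/2}.
\]
The last term is $o(M^3)$, so $|G(\rho_j)|\ge cM^3$ for some $j$.

Put $K=K^{(j)}$ and $B=S_{Ke_1}(\rho_j\epsilon/2)$. By \eqref{link} and \eqref{tr1}, $|\tr B^2|\ge cM^3$ and $\norm B_1\le CM^{9/2}$. Since $K\sim\epsilon^{-1}=M^{2s}$, \eqref{principle} gives an eigenvalue with
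\[
\re\lambda_K\le C\epsilon^{-1}\log M\le CK\log K.
\]
Letting $M\to\infty$ gives infinitely many such $K$.
\end{proof}

\section{Optimality for the nonlinear equation}\label{sec5}

Let $f_0$ be admissible. By Proposition \ref{iter} and the choice of $\varepsilon_0$, the function
\[
G(z)=\sum_{n\ge1}z^n\hat f^{(n)}(t,k)
\]
is holomorphic in $|z|<4$, with $\norm{G(z)}\le1$. It equals $\hat f_z(t,k)$ for $0\le z\le1$. Moreover, $G(0)=0$ and $G'(0)=S_k(t)\hat f_0(k)$. The next lemma shows that the higher iterates cannot cancel the first one for most $z$.

\begin{lemma}\label{transfer}
Let $G$ be a holomorphic $L^2_v$-valued function on $|z|<4$, with $\norm G\le1$, $G(0)=0$ and $G'(0)\neq0$. Then
\[
\int_0^1\log\frac1{\norm{G(z)}}\,dz\le1+C\log\frac1{\norm{G'(0)}}.
\]
\end{lemma}

\begin{proof}
Let $g(z)=(G(z),G'(0))/(z\norm{G'(0)})$. Then $|g|\le1$ by Schwarz's lemma, and $g(0)=\norm{G'(0)}$. Factoring out the zeros $z_j$ of $g$, we can write
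\[
-\log|g|=H+\sum_j\mathfrak g(\cdot,z_j),
\]
where $H\ge0$ is harmonic and $\mathfrak g$ is the Green function of the disc.

Harnack's inequality gives $H\le CH(0)$ on $[0,1]$. It also gives $\mathfrak g(\cdot,z_j)\le C\mathfrak g(0,z_j)$ on $[0,1]$ when $|z_j|\ge2$. When $|z_j|<2$, we have $\int_0^1\mathfrak g(z,z_j)\,dz\le C$ and $\mathfrak g(0,z_j)\ge\log2$. Hence $-\int_0^1\log|g|\,dz\le-C\log|g(0)|$. To finish, use $\norm{G(z)}\ge z|g(z)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
(i) Take
\[
f_0=c_0\sqrt\mu\sum_{k\in\Z^3\setminus\{0\}}|k|^{-4}e^{ik\cdot x},
\]
which is admissible for small $c_0$. Fix $t>0$. Proposition \ref{mild} and Lemma \ref{transfer} give frequencies $|k|\to\infty$ along which
\[
\int_0^1\log\frac1{\norm{\hat f_z(t,k)}}\,dz\le C\big(1+t+\log|k|+t^{1+2s}|k|^{2s}\big).
\]
The integrand is nonnegative. Divide by $|k|^{2s}$ and apply Fatou's lemma.

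(ii) Let $2\le K_1<K_2<\cdots$ be integers given by Proposition \ref{eig}, and put $u=\sum_jj^{-2}|h_{K_j}|$. Choose a real $\tilde u\in C_c^\infty(\R^3)$ with $P\tilde u=Pu$, and set
\[
f_0=c_0\Big(\sum_{j\ge1}j^{-2}\re\big(e^{iK_jx_1}h_{K_j}\big)+u-\tilde u\Big).
\]
Then $P\hat f_0(0)=0$ and $f_0\ge-c_0\tilde u$. So $f_0$ is admissible for small $c_0$. We have
\[
S_{K_je_1}(t)\hat f_0(K_je_1)=\tfrac12c_0j^{-2}e^{-\lambda_{K_j}t}h_{K_j}.
\]
Since $j\le K_j$, Lemma \ref{transfer} gives \eqref{lowii}. If $\gamma>0$, apply the lemma to $\sqrt\mu\,G$ and use $\norm{\sqrt\mu h_{K_j}}\ge c$. This gives the bound for $\hat F_z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Divide \eqref{lowii} by $w(K_j)$ and apply Fatou's lemma. This gives
\begin{equation}\label{fatou}
\int_0^1\liminf_{j\to\infty}\frac1{w(K_j)}\log\frac1{\norm{\hat f_z(t,K_je_1)}}\,dz\le Ct,
\end{equation}
and the same bound for $\hat F_z$ if $\gamma>0$. This proves (b).

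If $f_z(t)\in\CG^r$, then $\norm{\hat f_z(t,k)}\le C'\exp(-c'|k|^{1/r})$ for some $c',C'>0$. Thus (a) follows from Theorem \ref{lower}(i) when $s\le1/2$, and from \eqref{fatou} when $s>1/2$.

For (c), take $j=1$ in \eqref{lowii}, divide by $t$, and apply Fatou's lemma along integers $t\to\infty$. For almost every $z$,
\[
\liminf_{t\to\infty}\frac1t\log\frac1{\norm{\hat f_z(t,K_1e_1)}}<\infty.
\]
On the other hand, optimizing \eqref{global} over $\alpha$ gives $\norm{\hat f_z(t,K_1e_1)}\le C'\exp(-c't^{\varsigma/r})$ for $t\ge1$. The two statements are compatible only if $r\ge\varsigma$.
\end{proof}

\section{Appendix}

The following facts on Schatten norms are standard; see \cite{Simon}. Besides H\"older's inequality, we use the Kato--Seiler--Simon inequality on $L^2(\R)$:
\begin{equation}\label{KSS}
\norm{g(r)\phi(-i\partial_r)}_p\le\norm g_{L^p}\norm\phi_{L^p},\qquad2\le p<\infty.
\end{equation}
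For mutually orthogonal projections $\chi_j$ and $p\ge2$, the pinching inequality applied to $BB^*$ gives
\begin{equation}\label{pinch}
\sum_j\norm{\chi_jB}_p^p\le\norm B_p^p.
\end{equation}
Finally, let $B$ be of trace class, with eigenvalues $\beta_j$ counted with algebraic multiplicity. Lidskii's theorem and Weyl's inequality give
\begin{equation}\label{lidskii}
\tr B^2=\sum_j\beta_j^2,\qquad\sum_j|\beta_j|\le\norm B_1.
\end{equation}

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. 152 (2000).

\bibitem{AHL} R. Alexandre, F. H\'erau and W.-X. Li, \emph{Global hypoelliptic and symbolic estimates for the linearized Boltzmann operator without angular cutoff}, J. Math. Pures Appl. 126 (2019).

\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, \emph{The Boltzmann equation without angular cutoff in the whole space}, I, J. Funct. Anal. 262 (2012); II, Anal. Appl. 9 (2011).

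\bibitem{BHRV} J.-M. Barbaroux, D. Hundertmark, T. Ried and S. Vugalter, \emph{Gevrey smoothing for weak solutions of the fully nonlinear homogeneous Boltzmann and Kac equations without cutoff for Maxwellian molecules}, Arch. Ration. Mech. Anal. 225 (2017).

\bibitem{CHL} S. Chanillo, B. Helffer and A. Laptev, \emph{Non-linear eigenvalues and analytic hypoellipticity}, J. Funct. Anal. 209 (2004).

\bibitem{CLX} J.-L. Chen, W.-X. Li and C.-J. Xu, \emph{Sharp regularization effect for the non-cutoff Boltzmann equation with hard potentials}, arXiv:2305.02861.

\bibitem{Dav} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987).

\bibitem{DLL} R. Duan, W.-X. Li and L. Liu, \emph{Gevrey regularity of mild solutions to the non-cutoff Boltzmann equation}, Adv. Math. 395 (2022); arXiv:2105.00474.

\bibitem{DLSS} R. Duan, S. Liu, S. Sakamoto and R. M. Strain, \emph{Global mild solutions of the Landau and non-cutoff Boltzmann equations}, Comm. Pure Appl. Math. 74 (2021).

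\bibitem{GS} P. T. Gressman and R. M. Strain, \emph{Global classical solutions of the Boltzmann equation without angular cut-off}, J. Amer. Math. Soc. 24 (2011).

\bibitem{He} L.-B. He, \emph{Sharp bounds for Boltzmann and Landau collision operators}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018); arXiv:1604.06981.

\bibitem{HJL} L.-B. He, J. Ji and W.-X. Li, \emph{On the Boltzmann equation with soft potentials: existence, uniqueness and smoothing effect of mild solutions}, arXiv:2410.13205.

\bibitem{HRW} B. Helffer, D. Robert and X. P. Wang, \emph{Semiclassical analysis of a nonlinear eigenvalue problem and non analytic hypoellipticity}, arXiv:math/0304201.

\bibitem{LLW} W.-X. Li, L. Liu and H. Wang, \emph{On the radius of analyticity and Gevrey regularity for the Boltzmann equation}, arXiv:2601.13560.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

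\bibitem{MX} Y. Morimoto and C.-J. Xu, \emph{Ultra-analytic effect of Cauchy problem for a class of kinetic equations}, J. Differential Equations 247 (2009).

\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
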